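\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}

\newcommand{\m}{\mathfrak m}
\newcommand{\st}{\operatorname{st}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Hilbert functions of monomial curves in four-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a numerical semigroup ring of embedding dimension four, every drop of the Hilbert function is bounded in terms of the low degree part of the tangent cone. In particular the Hilbert function is non-decreasing unless the variable of largest weight divides all the equations of the tangent cone in the two lowest degrees. This is a partial answer to the monotonicity problem for monomial curves in four-space.
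\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the monotonicity of the Hilbert function of a monomial curve in affine four-space.

Let $k$ be a field and let $a_1<a_2<a_3<a_4$ be the minimal generators of a numerical semigroup. Let
$$A=k[[t^{a_1},t^{a_2},t^{a_3},t^{a_4}]]\quad\text{and}\quad G=\bigoplus_{n\ge0}\m^n/\m^{n+1},$$
where $\m$ is the maximal ideal of $A$. The Hilbert function of $A$ is $H(n)=\dim_kG_n$. We write $x_i\in G_1$ for the initial form of $t^{a_i}$, and $J$ for the kernel of the map
$$P=k[X_1,X_2,X_3,X_4]\longrightarrow G,\qquad X_i\longmapsto x_i .$$
Let $\delta$ be the least degree of a non-zero form in $J$. Thus $\delta\ge2$.

If $G$ is Cohen--Macaulay, then $x_1$ is a non-zerodivisor and $H$ is non-decreasing. Without this assumption, semigroup rings with many generators can have Hilbert functions that decrease at some step, as Herzog and Waldi \cite{HW} showed. This happens even for Gorenstein ones \cite{OST}. Sally \cite{S} conjectured that monotonicity holds for one-dimensional Cohen--Macaulay rings of small embedding dimension, and Elias \cite{E} proved it for equicharacteristic rings of embedding dimension three. For semigroup rings the next case is that of four generators. There the known results concern special families, such as almost arithmetic sequences \cite{MT}, balanced semigroups \cite{PT}, and certain symmetric or pseudo-symmetric semigroups \cite{AM,Sa}. The question is recorded as open in \cite{AMS} even for complete intersections.

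The earlier result closest to ours compares $H$ with the kernels of the multiplication maps. For $m\ge1$ put
$$z_i(m)=\dim_k\ker\,(x_i\colon G_{m-1}\to G_m).$$
The following theorem holds in any embedding dimension.

\begin{thm}[D'Anna--Di Marca--Micale \cite{DDM}]\label{ddm}
If $z_1(m)\le m+1$ for all $m\ge2$, then $H$ is non-decreasing.
\end{thm}

The hypothesis concerns all degrees, and with four generators $z_1(m)$ can be of the order of $m^2$. We shall show that, with four generators, these kernels matter only in an initial range of degrees. For $i=1,2$ let
$$\kappa_i=\min\{m\mid \dim_k[G/(x_i,x_4)G]_m\le m\}.$$
This is the least degree of a relation between the two remaining variables in $G/(x_i,x_4)G$. We also put $\rho=a_4/(a_4-a_3)$. Our main result is the following.

\begin{thm}\label{main}
For $i=1,2$ and all $n\ge0$ we have
$$H(n)-H(n+1)\ \le\sum_{\rho<m\le\kappa_i-2}\min\{z_i(m),\ \kappa_i-m-1\},$$
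where $m$ runs over integers. Moreover, $H$ is non-decreasing if any one of the following conditions is satisfied.
\begin{itemize}
\item[$(1)$] For $i=1$ or $i=2$, the map $x_i\colon G_{m-1}\to G_m$ is injective for all $m\le\kappa_i-2$.
\item[$(2)$] The ideal $J$ contains a form of degree at most $\delta+1$ which is not divisible by $X_4$.
\item[$(3)$] $a_4-a_3\le a_4/\sqrt{2a_1}$.
\item[$(4)$] The ideal $\m^m$ is Ratliff--Rush closed for all $1\le m<\sqrt{2a_1}$.
\end{itemize}
\end{thm}

The right hand side of the inequality does not depend on $n$. No assumption is made on the type of $A$, on the number of its equations, or on the depth of $G$.

Theorem \ref{main} does not settle the problem for all four-generated semigroups, nor for all complete intersections among them. When conditions (1)--(4) all fail, it gives only the stated bound, and we do not know whether a drop can occur.

The paper is arranged as follows. Section 2 describes a monomial basis of $G$ and proves a counting lemma in two variables. Theorem \ref{main} is proved in Section 3. In Section 4 we deduce a bound in closed form and recover the four-generated cases of \cite{MT} and \cite{PT} in a wider setting. In Section 5 we construct semigroups with arbitrarily large $\delta$ to which Theorem \ref{main} applies and Theorem \ref{ddm} does not.

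The \emph{weight} of a monomial $M=X_1^{c_1}X_2^{c_2}X_3^{c_3}X_4^{c_4}$ is $v(M)=\sum c_ja_j$. We write $\deg M$ for its total degree and $\deg_{X_j}M$ for $c_j$. The Ratliff--Rush closure of an ideal $I$ is $\widetilde I=\bigcup_{r\ge1}(I^{r+1}:I^r)$; see \cite{RR}. The number of elements of a finite set $\cA$ is denoted by $\#\cA$.

\section{Auxiliary results}

Fix $i\in\{1,2\}$ and rename the variables by
$$X=X_i,\qquad Y=X_{3-i},\qquad Z=X_3,\qquad W=X_4 .$$
To a monomial $M$ we attach the triple
$$\lambda(M)=(\deg M,\ \deg_XM,\ \deg_WM),$$
and we order triples lexicographically. Because $Y$ and $Z$ have different weights, a monomial is determined by $v(M)$ and $\lambda(M)$. Hence, among the finitely many monomials of weight $v(M)$, exactly one has the largest triple. We denote it by $\st(M)$, and we call $M$ \emph{standard} if $M=\st(M)$. These notions depend on the choice of $i$.

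\begin{lem}\label{basis}
The following assertions hold.
\begin{itemize}
\item[$(1)$] Every divisor of a standard monomial is standard.
\item[$(2)$] The images of the standard monomials of degree $n$ form a basis of $G_n$. A monomial $M$ has the same image in $G$ as $\st(M)$ if $\deg\st(M)=\deg M$, and has image $0$ otherwise.
\item[$(3)$] The images of the standard monomials in $Y$ and $Z$ form a basis of $G/(x_i,x_4)G$.
\item[$(4)$] $H(n)\le a_1$ for all $n\ge 0$.
\end{itemize}
In particular $\kappa_i$ is finite, and it is the least degree of a non-standard monomial in $Y$ and $Z$.
\end{lem}

\begin{proof}
(1) Both $v$ and $\lambda$ are additive. So if $M$ is not standard, then $\st(M)N$ has the same weight as $MN$ and a larger triple.

(2) The ideal $\m^n$ is generated by powers of $t$, and $t^s\in\m^n$ exactly when $s$ is the weight of a monomial of degree at least $n$. The largest degree of a monomial of weight $v(M)$ is $\deg\st(M)$. Both statements follow.

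(3) Let $M$ be a monomial which is divisible by $X$ or $W$ and has non-zero image in $G$. Then $\deg\st(M)=\deg M$ and
$$\lambda(\st(M))\ge\lambda(M)>(\deg M,0,0),$$
so $\st(M)$ is also divisible by $X$ or $W$. By (2), the ideal $(x_i,x_4)G$ is therefore spanned by the images of the standard monomials divisible by $X$ or $W$.

(4) Let $M$ and $N$ be standard monomials with $v(N)=v(M)+ra_1$ for some $r>0$. Then $N=\st(MX_1^r)$, whence $\deg N>\deg M$. Thus the standard monomials of a given degree have distinct weights modulo $a_1$.
\end{proof}

Let $\cC_n$ be the set of standard monomials of degree $n$ which are not divisible by $X$. Let $\cD_n$ be the set of standard monomials $M$ of degree $n$ such that $XM$ is not standard. For $M\in\cD_n$ we put
$$M^+=\st(XM).$$
For $i=1$, the formula in assertion (2) below is the usual starting point in this subject; see \cite{PT,DDM}. The idea of matching $M$ with a divisor of $M^+$ of degree $n+1$ also appears in \cite{DDM}. What we add is to carry out this matching separately for each value of $\deg_WM^+$, which assertions (3) and (4) make possible.

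\begin{lem}\label{plus}
Let $n\ge0$ and $M,N\in\cD_n$. The following assertions hold.
\begin{itemize}
\item[$(1)$] $X$ does not divide $M^+$, and $\deg M^+\ge n+2$.
\item[$(2)$] $\#\cD_n=z_i(n+1)$ and $H(n)-H(n+1)=\#\cD_n-\#\cC_{n+1}$.
\item[$(3)$] If $M^+$ divides $N^+$, then $M=N$.
\item[$(4)$] $\deg_WM^+\le n$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Suppose $M^+=XL$. Then $L$ is standard and $v(L)=v(M)$, so $L=M$. Hence $XM$ is standard, a contradiction. Thus $\deg_XM^+<\deg_XXM$. Since $\lambda(M^+)>\lambda(XM)$, we must have $\deg M^+>\deg XM=n+1$.

(2) By (1) and Lemma \ref{basis} (2), the element $x_i$ kills the images of the members of $\cD_n$. Multiplication by $X$ maps the other standard monomials of degree $n$ bijectively onto the standard monomials of degree $n+1$ divisible by $X$. This gives both equalities.

(3) Write $N^+=LM^+$. Then $v(N)=v(LM)$. As $N$ is standard, we get $n=\deg N\ge\deg L+n$. So $L=1$, and $M=N$ because they are standard of the same weight.

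(4) The monomial $XM$ has degree $n+1$, and $a_i<a_4$. Hence
$$a_4\deg_WM^+\le v(M^+)=v(XM)<(n+1)a_4 .\qedhere$$
\end{proof}

The next lemma is a monomial form of the classical bound for the number of generators of an ideal in two variables. We include the short proof.

\begin{lem}\label{plane}
Let $\cO$ be a set of monomials in $Y$ and $Z$ which is closed under taking divisors, and let $\cO_m$ be the set of its members of degree $m$. Let $\cA\subseteq\cO$ be a set of monomials of degree at least $m$, none of which divides another. The following assertions hold.
\begin{itemize}
\item[$(1)$] At most $m+1$ members $L$ of $\cA$ satisfy $\deg_ZL\le m$.
\item[$(2)$] If some monomial of degree $\kappa$ in $Y$ and $Z$ is not in $\cO$, then $\#\cA\le\kappa$.
\item[$(3)$] If some monomial of degree $m$ in $Y$ and $Z$ is not in $\cO$, then $\#\cA\le\#\cO_m$.
\end{itemize}
\end{lem}

\begin{proof}
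Distinct members of $\cA$ have distinct exponents of $Y$ and distinct exponents of $Z$. This proves (1).

Suppose $Y^\alpha Z^\beta\notin\cO$. Then every $Y^bZ^c\in\cA$ satisfies $b<\alpha$ or $c<\beta$. Hence $\#\cA\le\alpha+\beta$, which proves (2).

Suppose further that $\alpha+\beta=m$. Send $Y^bZ^c\in\cA$ to $Y^bZ^{m-b}$ if $b<\alpha$, and to $Y^{m-c}Z^c$ otherwise. In either case the image divides $Y^bZ^c$, because $b+c\ge m$. So it lies in $\cO_m$. The map is injective on each of the two parts of $\cA$. The exponent of $Y$ in the image is less than $\alpha$ on the first part, and greater than $\alpha$ on the second, where $c<\beta$. Thus the map is injective, and (3) follows.
\end{proof}

The last result of this section explains why both values of $i$ are needed.

\begin{prop}\label{choice}
Suppose that $J$ contains a form of degree $m$ which is not divisible by $X_4$. Then $\min\{\kappa_1,\kappa_2\}\le m$.
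\end{prop}

\begin{proof}
Choose a monomial $M$ which occurs in the given form and is not divisible by $X_4$. By Lemma \ref{basis} (2), either $M$ has image $0$ in $G$, or another monomial of the same weight occurs in the form. In both cases there is a monomial $N\ne M$ with
$$v(N)=v(M)\quad\text{and}\quad\deg N\ge\deg M .$$
After cancelling common factors, we may assume that $M$ and $N$ are coprime. We then have $1\le\deg M\le m$.

If both $X_1$ and $X_2$ divided $M$, then $N$ would be a monomial in $X_3$ and $X_4$, and
$$v(N)\ge a_3\deg N\ge a_3\deg M>v(M),$$
which is impossible. So we can choose $i\in\{1,2\}$ such that $X_i$ does not divide $M$. For this choice $M$ is a monomial in $Y$ and $Z$, and $\lambda(M)=(\deg M,0,0)\le\lambda(N)$. The inequality is strict because $M\ne N$. Hence $M$ is not standard, and $\kappa_i\le\deg M\le m$.
\end{proof}

\section{Proof of Theorem \ref{main}}

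Fix $i\in\{1,2\}$ and $n\ge0$, and keep the notation of Section 2. For $0\le d\le n$ put
$$\cD^{(d)}=\{M\in\cD_n\mid\deg_WM^+=d\},\qquad
\cC^{(d)}=\{N\in\cC_{n+1}\mid\deg_WN=d\}.$$
By Lemma \ref{plus} (4), the sets $\cD^{(d)}$ partition $\cD_n$. The sets $\cC^{(d)}$ are disjoint subsets of $\cC_{n+1}$. So Lemma \ref{plus} (2) gives
$$H(n)-H(n+1)\le\sum_{d=0}^n\bigl(\#\cD^{(d)}-\#\cC^{(d)}\bigr).$$
Distinct values of $d$ give distinct values of $n+1-d$. The inequality in Theorem \ref{main} is therefore a consequence of the following.

\begin{thm}\label{slice}
Let $0\le d\le n$, and put $m=n+1-d$ and $\varepsilon=\#\cD^{(d)}-\#\cC^{(d)}$. If $\varepsilon>0$, then
$$\rho<m\le\kappa_i-2\quad\text{and}\quad\varepsilon\le\min\{z_i(m),\ \kappa_i-m-1\}.$$
\end{thm}

\begin{proof}
Let $\cO$ be the set of monomials $L$ in $Y$ and $Z$ such that $W^dL$ is standard. It is closed under taking divisors, and $\#\cO_m=\#\cC^{(d)}$. Let
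$$\cA=\{M^+/W^d\mid M\in\cD^{(d)}\}.$$
By Lemma \ref{plus} (1), we have $\cA\subseteq\cO$, and every member of $\cA$ has degree at least $m+1$. By Lemma \ref{plus} (3), no member of $\cA$ divides another, and $\#\cA=\#\cD^{(d)}$. Thus Lemma \ref{plane} applies.

Since $\#\cA>\#\cO_m$, Lemma \ref{plane} (3) shows that $\cO$ contains all the monomials of degree $m$ in $Y$ and $Z$. Hence
$$\#\cA=m+1+\varepsilon .$$
Every member of $\cO$ is standard, so $\cO$ misses a monomial of degree $\kappa_i$. Lemma \ref{plane} (2) then gives $m+1+\varepsilon\le\kappa_i$. Therefore $\varepsilon\le\kappa_i-m-1$ and $m\le\kappa_i-2$.

By Lemma \ref{plane} (1), at least $\varepsilon$ monomials $M\in\cD^{(d)}$ satisfy $\deg_ZM^+\ge m+1$. We show that each of them comes from degree $m-1$.

\begin{claim*}
Let $M\in\cD^{(d)}$ with $\deg_ZM^+\ge m+1$. Then $m>\rho$, the monomial $W^d$ divides $M$, and $M/W^d\in\cD_{m-1}$.
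\end{claim*}

\begin{proof}[Proof of the Claim]
Put $f=\deg_WM$. The monomial $XM$ has $n+1-f$ factors other than $W$. Each has weight at most $a_3$, and the factor $X$ has weight less than $a_3$. Hence
$$fa_4+(n+1-f)a_3>v(XM)=v(M^+)\ge da_4+(n+2-d)a_3,$$
that is,
$$(f-d)(a_4-a_3)>a_3 .$$
In particular $f>d$, so $W^d$ divides $M$. Since $f\le n$, we also obtain
$$m-1=n-d\ge f-d>\frac{a_3}{a_4-a_3}=\rho-1 .$$
Finally, $M/W^d$ is a standard monomial of degree $m-1$. The monomial $XM/W^d$ has the same weight as $M^+/W^d$ and a smaller degree, so it is not standard. Thus $M/W^d\in\cD_{m-1}$.
\end{proof}

As $\varepsilon>0$, the Claim gives $m>\rho$. As $M\mapsto M/W^d$ is injective, it also gives $\varepsilon\le\#\cD_{m-1}=z_i(m)$. This proves Theorem \ref{slice}.
\end{proof}

It remains to treat the four sufficient conditions.

\begin{proof}[End of the proof of Theorem \ref{main}]
Under condition (1), every term of the sum vanishes for the given $i$.

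Assume (2). By Proposition \ref{choice} there is $i$ with $\kappa_i\le\delta+1$. If $m\le\kappa_i-2$, then $m<\delta$, so $G$ agrees with $P$ in degrees at most $m$. Hence (1) holds.

Assume (3). Choose $i$ with $\kappa_i=\min\{\kappa_1,\kappa_2\}$. By Proposition \ref{choice}, every form of degree $\kappa_i-1$ in $J$ is divisible by $X_4$. So the monomials of that degree in $x_1,x_2,x_3$ are linearly independent, and
$$\binom{\kappa_i+1}{2}\le H(\kappa_i-1)\le a_1$$
by Lemma \ref{basis} (4). Thus $\kappa_i<\sqrt{2a_1}\le\rho$, and the sum is empty.

Assume (4), and take $i=1$. Suppose that (1) fails for this $i$. Let $m$ be the least integer with $z_1(m)\ne0$, so that $m\le\kappa_1-2$. For $1\le j\le m-1$ the set $\cD_{j-1}$ is empty, and all the monomials of degree $j$ in $Y$ and $Z$ are standard. Hence
$$H(j)-H(j-1)=\#\cC_j\ge j+1 .$$
Summing, we get $\binom{m+1}{2}\le H(m-1)\le a_1$, whence $m<\sqrt{2a_1}$.

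Choose $g\in\m^{m-1}\setminus\m^m$ with $t^{a_1}g\in\m^{m+1}$. Since $(t^{a_1})$ is a reduction of $\m$, for $r\gg0$ we have $\m^{mr}=t^{a_1}\m^{mr-1}$. Then
$$g\,\m^{mr}=t^{a_1}g\,\m^{mr-1}\subseteq\m^{m(r+1)} .$$
So $g\in\widetilde{\m^m}\setminus\m^m$, which contradicts (4). Hence (1) holds, and the proof is complete.
\end{proof}

\section{Consequences}

We first give a form of the inequality that involves only degrees of equations. Let $\kappa$ be the least degree of a form in $J$ which is not divisible by $X_4$. Such forms exist because $\dim G=1$, and clearly $\kappa\ge\delta$.

\begin{cor}\label{closed}
For all $n\ge0$ we have
$$H(n)-H(n+1)\le\binom{\kappa-\delta}{2}.$$
In particular, $H$ is non-decreasing if the forms of degree at most $\delta+1$ in $J$ have no common linear factor.
\end{cor}

\begin{proof}
By Proposition \ref{choice} we may choose $i$ with $\kappa_i\le\kappa$. Since $z_i(m)=0$ for $m<\delta$, the sum in Theorem \ref{main} is at most
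$$\sum_{m=\delta}^{\kappa-2}(\kappa-m-1)=\binom{\kappa-\delta}{2}.$$
Under the last hypothesis we have $\kappa\le\delta+1$, and this number is $0$.
\end{proof}

The next condition can be read off from the generators.

\begin{cor}\label{small}
Suppose that two different monomials of the same degree $m\le3$ have the same weight. Then $H$ is non-decreasing.
\end{cor}

\begin{proof}
After cancelling common factors, the difference of the two monomials is a form in $J$ which is not divisible by $X_4$. Its degree is at most $3\le\delta+1$, so condition (2) of Theorem \ref{main} holds.
\end{proof}

For $m=2$ the hypothesis says that three of the generators form an arithmetic progression, or that $a_1+a_4=a_2+a_3$. These are the four-generated cases treated in \cite{MT} and \cite{PT}. For $m=3$ it covers, for instance, all semigroups with $a_1+a_2+a_4=3a_3$ or with $2a_1+a_4=a_2+2a_3$.

Finally, condition (3) gives a criterion in which the two smallest generators play no role.

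\begin{cor}
If $2(a_4-a_3)^2\le a_4$, then $H$ is non-decreasing, whatever $a_1$ and $a_2$ are.
\end{cor}

\begin{proof}
We have $a_4-a_3\le a_4/\sqrt{2a_4}<a_4/\sqrt{2a_1}$.
\end{proof}

\section{An example}

We show that condition (2) of Theorem \ref{main} can hold while $\delta$ is large and $G$ is far from Cohen--Macaulay. Let $r\ge2$ be an integer, and put
$$b=3r,\qquad e=b^3-2r(b+1),$$
$$(a_1,a_2,a_3,a_4)=(e,\ e+1,\ e+b,\ e+b^2).$$
Since $2r(b+1)<b^2$, we have $e>(b-1)b^2$. In particular $a_4<2a_1$, so the four integers generate their semigroup minimally.

\begin{thm}\label{example}
For this semigroup the following assertions hold.
\begin{itemize}
\item[$(1)$] $\delta=3r$, and $H$ is non-decreasing.
\item[$(2)$] $z_1(5r-2)\ge\binom{r+1}{2}$, and $\operatorname{depth}G=0$.
\item[$(3)$] If $r\ge9$, the hypothesis of Theorem \ref{ddm} fails.
\end{itemize}
\end{thm}

We begin by describing the weights. Every integer $s\ge0$ can be written uniquely as $s=c_0+c_1b+c_2b^2$ with $0\le c_0,c_1<b$ and $c_2\ge0$. Put $\ell(s)=c_0+c_1+c_2$.

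\begin{lem}\label{digits}
Let $n\ge0$ and $s\in\mathbb Z$. There is a monomial of degree $n$ and weight $ne+s$ if and only if $s\ge0$ and $\ell(s)\le n$.
\end{lem}

\begin{proof}
Such a monomial amounts to an expression of $s$ as a sum of at most $n$ terms from $\{1,b,b^2\}$. Replacing $b$ copies of $1$ by $b$, or $b$ copies of $b$ by $b^2$, shortens an expression. So a shortest one has $\ell(s)$ terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
(1) Let $M$ be a monomial of degree $n<b$, and write $v(M)=ne+s$. Then $s\le(b-1)b^2<e$. By Lemma \ref{digits}, no monomial of larger degree has the same weight. The exponents of $X_2,X_3,X_4$ in $M$ are the numbers $c_0,c_1,c_2$ attached to $s$, so no other monomial of degree $n$ has this weight either. Hence $J_n=0$ for $n<b$. On the other hand,
$$X_2^b-X_1^{b-1}X_3\in J .$$
Thus $\delta=b$, and condition (2) of Theorem \ref{main} holds.

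(2) Put $n=5r-3$. For non-negative integers $c_0,c_1,c_2$ with sum $r-1$, consider
$$M=X_1^{r-2}X_2^{c_0}X_3^{c_1}X_4^{b+c_2}.$$
These $\binom{r+1}{2}$ monomials have degree $n$ and pairwise distinct weights. Write $v(M)=ne+s$. Then
$$s-e=(2r+c_0)+(2r+c_1)b+c_2b^2,$$
where $2r+c_0$ and $2r+c_1$ are less than $b$. It follows that
$$\ell(s-e)=5r-1=n+2\quad\text{and}\quad s-e<rb^2<e .$$
By Lemma \ref{digits}, no monomial of degree greater than $n$ has weight $v(M)$, while some monomial of degree $n+2$ has weight $v(X_1M)$. So the images of these monomials $M$ in $G_n$ are linearly independent and are killed by $x_1$. This gives the inequality. As $x_1$ is a homogeneous parameter of $G$ and a zerodivisor, $\operatorname{depth}G=0$.

(3) For $r\ge9$ we have $\binom{r+1}{2}>5r-1$. Hence $z_1(m)>m+1$ for $m=5r-2$.
\end{proof}

\end{document}
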